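\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amssymb,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ec}{\mathcal{E}^+_{\mathrm{fin}}}
\newcommand{\T}{\mathcal{T}_\lambda(\mathcal{E})}
\newcommand{\Fl}{\mathrm{C}^*_{\mathrm{rep}}(\mathcal{E})}
\newcommand{\Bound}{\mathbb{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\braket}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

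\title[A short proof of Sehnem's theorem]{A short proof of Sehnem's theorem on $\Cst$-envelopes of tensor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be a product system over a submonoid of a group. Sehnem proved that the $\Cst$-envelope of the tensor algebra $\T^+$ coincides with the reduced covariance algebra of $\E$ and with the $\Cst$-envelope of the gauge cosystem on $\T^+$. We give a short proof in the same generality. The main step is a one-line estimate for the action of the Toeplitz algebra on a single homogeneous vector of the Fock space. It replaces the construction of a conditional expectation on the $\Cst$-envelope in the original proof, and the crossed product duality in the later proof by Brix, Bruce and Dor-On. The uniqueness theorem for covariance algebras is not needed. Since the estimate involves no matrices, it also shows that a $^*$-homomorphism of the Toeplitz algebra that is bounded below on $\T^+$ is completely isometric there.
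\end{abstract}

\maketitle

\section{Introduction}

Let $\E=(\E_p)_{p\in P}$ be a product system of correspondences over a $\Cst$-algebra $A$, where $P$ is a submonoid of a group $G$. The creation operators on the Fock space of $\E$ generate a $\Cst$-algebra, the \emph{Toeplitz algebra} $\T$, and a closed non-selfadjoint algebra, the \emph{tensor algebra} $\T^+$. By the work of Arveson and Hamana \cite{Arveson,Hamana}, there is a smallest quotient of $\T$ in which the tensor algebra keeps all of its matrix norms. This is the \emph{$\Cst$-envelope} $\Cenv(\T^+)$.

For $P=\mathbb{N}$ the $\Cst$-envelope is the Cuntz--Pimsner algebra. Muhly and Solel proved this for a class of correspondences \cite{MS}, and Katsoulis and Kribs proved it in general \cite{KK}. Dor-On and Katsoulis then treated compactly aligned product systems over abelian lattice orders \cite{DK}. For arbitrary $P$ there were two candidates for the $\Cst$-envelope. One was the reduced version of the \emph{covariance algebra} $A\times_\E P$ constructed by Sehnem in \cite{Seh19}. The other was the $\Cst$-envelope of a \emph{cosystem}, an equivariant notion due to Dor-On, Kakariadis, Katsoulis, Laca and Li \cite{DKKLL}. Sehnem showed in \cite[Theorem~5.1]{Seh22} that both are isomorphic to $\Cenv(\T^+)$. For the isomorphism between the two candidates, see also \cite{Kak}.

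The difficult point is that the natural map from the reduced covariance algebra onto the $\Cst$-envelope is injective. We know of two proofs. In \cite{Seh22}, norm inequalities for columns over the tensor algebra are combined with a computation of norms in the fixed-point algebra to construct a conditional expectation on the $\Cst$-envelope. Injectivity then follows from the uniqueness theorem \cite[Theorem~3.10]{Seh19}, by which a representation of $A\times_\E P$ that is faithful on $A$ is faithful on the fixed-point algebra. Brix, Bruce and Dor-On later simplified this by showing that normal coactions extend to the $\Cst$-envelope, for all operator algebras with a contractive selfadjoint approximate identity \cite[Theorem~3.5]{BBD}. To do so they extend Katayama duality to non-selfadjoint algebras, stabilise by the compact operators, and apply a theorem of Katsoulis on $\Cst$-envelopes of crossed products \cite{Kat}. This identifies the two envelopes, and a further argument identifies them with the reduced covariance algebra.

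Our purpose is to give a direct proof on the Fock space. The idea can be seen for the unilateral shift $V$ on $\ell^2(\mathbb{N})$, with standard basis $(e_r)$. If $c$ is a polynomial in $V$ and $V^*$, then $cV^r$ is a polynomial in $V$ alone for all large $r$. So if a $^*$-homomorphism $\sigma$ of $\Cst(V)$ is isometric on the polynomials in $V$, then for large $r$
\[
\|ce_r\|\leq\|cV^r\|=\|\sigma(cV^r)\|\leq\|\sigma(c)\|.
\]
By continuity, $\limsup_r\|ce_r\|\leq\|\sigma(c)\|$ for all $c\in\Cst(V)$. The left-hand side is the $L^2$-norm of the symbol of $c$, and hence every element of $\ker\sigma$ has symbol zero.

The same estimate works for every product system. In Section~\ref{sec:cover} we define a seminorm $\nu$ on $\T$ that plays the role of $\limsup_r\|ce_r\|$. We check that the quotient of $\T$ by the null space of $\nu$ is the reduced covariance algebra, and that it is a $\Cst$-cover of $\T^+$. In Section~\ref{sec:isometric} we prove that $\nu(c)\leq\|\sigma(c)\|$ whenever $\sigma$ is isometric on $\T^+$. Sehnem's theorem follows at once in Section~\ref{sec:main}, and Section~\ref{sec:boundary} records what the estimate says about boundary ideals. Apart from the construction of the objects in the statement, we use only basic facts about Hilbert modules and Fell bundles.

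Several ingredients are due to Sehnem, and we include their short proofs. Lemma~\ref{lem:injective} is \cite[Proposition~3.5]{Seh19}, with an iteration replaced by a maximal choice. Proposition~\ref{prop:cover} is a case of \cite[Corollary~3.5]{Seh22}, proved by the same argument. Lemma~\ref{lem:clear} is a weak form of \cite[Lemma~4.5]{Seh22}, which goes back to the proof of \cite[Lemma~3.6]{Seh19}, and the evaluation at an approximate identity in \eqref{eq:vacuum} appears in the proof of \cite[Lemma~3.7]{Seh22}. What we add is the seminorm $\nu$ and its use in Propositions~\ref{prop:kernel} and~\ref{prop:estimate}, which makes the remaining steps of the earlier proofs unnecessary. Our argument is specific to Fock spaces and does not recover the general theorem of \cite{BBD}.

\section{Background}

This section fixes notation and recalls the definitions of the three $\Cst$-algebras in the main theorem. Our references are \cite{BLM} for operator algebras, \cite{Lance} for Hilbert modules and \cite{Exel} for Fell bundles. Groups are discrete, and tensor products of operator algebras are minimal.

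\subsection{Operator algebras and cosystems}
A \emph{$\Cst$-cover} of an operator algebra $\mathcal{A}$ is a $\Cst$-algebra $D$ together with a completely isometric homomorphism $\rho\colon\mathcal{A}\to D$ whose range generates $D$. There is a $\Cst$-cover $(\Cenv(\mathcal{A}),\iota)$, the \emph{$\Cst$-envelope}, such that every $\Cst$-cover $(D,\rho)$ admits a surjective $^*$-homomorphism $\theta\colon D\to\Cenv(\mathcal{A})$ with $\theta\circ\rho=\iota$ \cite[Proposition~4.3.5]{BLM}.

Let $u_g$, $g\in G$, be the canonical unitaries of $\Cst(G)$. Following \cite[Section~3]{DKKLL}, a \emph{coaction} on $\mathcal{A}$ is a completely isometric homomorphism $\gamma\colon\mathcal{A}\to\mathcal{A}\otimes\Cst(G)$ whose spectral subspaces $\{a\mid\gamma(a)=a\otimes u_g\}$ have dense linear span. One then calls $(\mathcal{A},G,\gamma)$ a \emph{cosystem}. A \emph{$\Cst$-cover of the cosystem} is a $\Cst$-cover $(D,\rho)$ with a coaction $\gamma'$ on $D$ for which $\rho$ is equivariant, that is, $\gamma'\circ\rho=(\rho\otimes\id)\circ\gamma$. Such a cover is the \emph{$\Cst$-envelope of the cosystem} if every other one maps onto it by an equivariant $^*$-homomorphism that identifies the copies of $\mathcal{A}$.

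\subsection{Product systems and the Fock space}
From now on $P$ is a submonoid of $G$, with unit $e$, and $\E=(\E_p)_{p\in P}$ is a product system with $\E_e=A$ \cite{Fowler}. Thus each $\E_p$ is a right Hilbert $A$-module with a nondegenerate left action $\varphi_p\colon A\to\Bound(\E_p)$. There is an associative multiplication $(\xi,\eta)\mapsto\xi\eta$ that extends the module actions of $A$ and induces isomorphisms of correspondences $\E_p\otimes_A\E_q\cong\E_{pq}$.

The \emph{Fock space} is the Hilbert module $\E^+=\bigoplus_{p\in P}\E_p$. We call a vector \emph{homogeneous} if it lies in one summand. The finite sums of homogeneous vectors form an algebra $\Ec$. A \emph{representation} of $\E$ is an algebra homomorphism $\pi$ from $\Ec$ to a $\Cst$-algebra that is a $^*$-homomorphism on $A$ and satisfies $\pi(\xi)^*\pi(\eta)=\pi(\braket{\xi}{\eta})$ whenever $\xi$ and $\eta$ lie in the same fibre.

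The \emph{Fock representation} $\psi\colon\Ec\to\Bound(\E^+)$ is given by $\psi(\xi)\eta=\xi\eta$. It is isometric on each fibre. The Toeplitz algebra $\T$ is the $\Cst$-algebra generated by $\psi(\Ec)$, and the tensor algebra $\T^+$ is the closure of $\psi(\Ec)$. For $\zeta\in\E_p$ we have
\begin{equation}\label{eq:adjoint}
\psi(\zeta)^*\E_r=\{0\}\quad\text{if }r\notin pP,\qquad\qquad \psi(\zeta)^*\psi(\E_{pt})\subset\psi(\E_t)\quad\text{if }t\in P.
\end{equation}
The first relation holds because $\E_r$ is orthogonal to the range of $\psi(\zeta)$, and the second because $\E_p\E_t$ has dense span in $\E_{pt}$. If $(a_i)$ is a contractive approximate identity for $A=\E_e\subset\E^+$, then $\psi(\xi)a_i\to\xi$. Hence
\begin{equation}\label{eq:vacuum}
\|c\xi\|\leq\|c\psi(\xi)\|\qquad\text{for all }c\in\T\text{ and }\xi\in\Ec.
\end{equation}

\subsection{The gauge coactions}
There is a coaction on $\T$ that sends $\psi(\xi)$ to $\psi(\xi)\otimes u_p$ for $\xi\in\E_p$ \cite[Proposition~4.1]{DKKLL}. Its restriction $\bar\delta^+$ to the tensor algebra gives the cosystem $(\T^+,G,\bar\delta^+)$.

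Let $\Fl$ be the universal $\Cst$-algebra for representations of $\E$. We regard $A$ as a subalgebra of it, and we write $\tilde\pi$ for the $^*$-homomorphism of $\Fl$ induced by a representation $\pi$. This algebra also has a gauge coaction. Give the generators coming from $\E_p$ degree $p$ and their adjoints degree $p^{-1}$. Then the spectral subspace $\Fl_g$ is the closed span of the monomials of degree $g$ \cite[Lemma~2.2]{Seh19}. We let $\tilde E$ be the conditional expectation onto $\Fl_e$ that annihilates the other spectral subspaces. With the convention that $\E_h=\{0\}$ for $h\in G\setminus P$, we have
\begin{equation}\label{eq:degree}
\tilde\psi(\Fl_g)\,\E_r\subset\E_{gr}\qquad\text{for all }g\in G\text{ and }r\in P.
\end{equation}

\subsection{The reduced covariance algebra}
We recall the construction in \cite[Section~3]{Seh19}. The letter $F$, with or without decorations, always denotes a finite subset of $G$, and limits over $F$ are taken along inclusion. For $r\in P$ put
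\[
F(r)\coloneqq\{g\in F\mid r\in gP\},\qquad
I_{r,F}\coloneqq\bigcap\{\ker\varphi_s\mid s\in P,\ F(rs)\neq F(r)\},
\]
where an empty intersection is $A$. Notice that $F(r)\subset F(rs)$ for all $s\in P$. So the intersection runs over those $s$ for which some $g\in F$ satisfies $rs\in gP$ and $r\notin gP$, and $I_{r,F}$ is the ideal denoted by $I_{r^{-1}(r\vee F)}$ in \cite{Seh19,Seh22}. Directly from the definition,
\begin{equation}\label{eq:ideals}
I_{r,F'}\subset I_{r,F}\quad\text{if }F\subset F',\qquad\qquad I_{gr,gF}=I_{r,F}\quad\text{if }g\in G\text{ and }gr\in P.
\end{equation}

Let $\E_F\coloneqq\bigoplus_{r\in P}\E_rI_{r,F}\subset\E^+$. By \eqref{eq:degree} and \eqref{eq:ideals}, the operators in $\tilde\psi(\Fl_g)$ map $\E_F$ into $\E_{gF}$. For $b\in\Fl_e$ let $\|b\|_F$ be the norm of the restriction of $\tilde\psi(b)$ to $\E_F$. In \cite{Seh19,Seh22} this seminorm is defined through a representation on $\bigoplus_g\E_{gF}$. The two definitions agree, because on each summand the generators of that representation and their adjoints are restrictions of the corresponding Fock operators. Set
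\[
J_e\coloneqq\{b\in\Fl_e\mid\lim\nolimits_F\|b\|_F=0\}.
\]
The \emph{covariance algebra} $A\times_\E P$ is the quotient of $\Fl$ by the ideal $J_\infty$ generated by $J_e$.

The gauge coaction descends to $A\times_\E P$, and its spectral subspaces $[A\times_\E P]_g$ are the images of the spaces $\Fl_g$. They form a Fell bundle with unit fibre $\Fl_e/J_e$ \cite[Lemmas~3.3 and~3.4]{Seh19}. The description of the unit fibre comes from the inequality $\|xby\|_F\leq\|x\|\|b\|_{g^{-1}F}\|y\|$ for $x\in\Fl_g$, $b\in\Fl_e$ and $y\in\Fl_{g^{-1}}$, which gives $\tilde E(J_\infty)\subset J_e$.

We denote by $B$ the reduced cross sectional $\Cst$-algebra of this Fell bundle, and call it the \emph{reduced covariance algebra}. Let $j$ be the canonical representation of $\E$ in $B$. The standard properties of reduced cross sectional algebras \cite[Chapters~17--19]{Exel} give the following.
\begin{enumerate}[label=\textup{(B\arabic*)}]
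\item\label{B1} The map $\tilde\jmath\colon\Fl\to B$ is surjective, and $\ker\tilde\jmath\cap\Fl_e=J_e$.
\item\label{B2} There is a faithful conditional expectation $E_B$ on $B$ with $E_B\circ\tilde\jmath=\tilde\jmath\circ\tilde E$.
\item\label{B3} There is a coaction $\delta_B$ on $B$ with $\delta_B(j(\xi))=j(\xi)\otimes u_p$ for all $\xi\in\E_p$.
\end{enumerate}

\section{The reduced covariance algebra as a \texorpdfstring{$\Cst$}{C*}-cover}\label{sec:cover}

In this section we realise $B$ as a quotient of $\T$ and check that the quotient map is completely isometric on the tensor algebra. We work with the set
\[
S_F\coloneqq\bigcup_{r\in P}\E_rI_{r,F}
\]
of homogeneous vectors of $\E_F$. For $c\in\T$ we define
\[
\nu_F(c)\coloneqq\sup\{\|c\xi\|\mid\xi\in S_F,\ \|\xi\|\leq1\},\qquad\nu(c)\coloneqq\lim\nolimits_F\nu_F(c)=\inf\nolimits_F\nu_F(c).
\]
The limit is an infimum because $S_F$ shrinks as $F$ grows. Thus $\nu$ is a seminorm with $\nu(c)\leq\|c\|$, and in particular it is continuous.

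\begin{prop}\label{prop:kernel}
There is a surjective $^*$-homomorphism $\phi\colon\T\to B$ with $\phi\circ\psi=j$. Its kernel is $\{c\in\T\mid\nu(c)=0\}$.
\end{prop}

\begin{proof}
Let $b\in\Fl$ and put $d\coloneqq\tilde E(b^*b)$. If $\xi$ is homogeneous, then by \eqref{eq:degree} the map $x\mapsto\braket{\xi}{\tilde\psi(x)\xi}$ vanishes on $\Fl_g$ for all $g\neq e$. Therefore
\[
\|\tilde\psi(b)\xi\|^2=\|\braket{\xi}{\tilde\psi(b^*b)\xi}\|=\|\braket{\xi}{\tilde\psi(d)\xi}\|.
\]
The positive operator $\tilde\psi(d)$ preserves each summand of $\E_F$, so its norm on $\E_F$ is the supremum of its norms on these summands. Hence $\nu_F(\tilde\psi(b))^2=\|d\|_F$. By \ref{B1} and \ref{B2},
\[
\nu(\tilde\psi(b))=0\iff d\in J_e\iff E_B\big(\tilde\jmath(b)^*\tilde\jmath(b)\big)=0\iff\tilde\jmath(b)=0.
\]
So $\tilde\jmath$ factors through $\tilde\psi$, and the induced map has the stated kernel.
\end{proof}

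Recall that for an ideal $I$ of $A$, the closed submodule $\E_rI$ consists of the products $\xi a$ with $\xi\in\E_r$ and $a\in I$, and also equals $\{\xi\in\E_r\mid\braket{\xi}{\xi}\in I\}$. Moreover, $\|\xi\eta\|=\|\varphi_s(\braket{\xi}{\xi})^{1/2}\eta\|$ for $\eta\in\E_s$, so $\braket{\xi}{\xi}\in\ker\varphi_s$ if and only if $\xi\E_s=\{0\}$. Thus for $\xi\in\E_r$ we have
\begin{equation}\label{eq:criterion}
\xi\in S_F\iff F(rs)=F(r)\text{ for every }s\in P\text{ with }\xi\E_s\neq\{0\}.
\end{equation}

\begin{lem}\label{lem:injective}
The representation $j$ is injective on $A$.
\end{lem}

\begin{proof}
Fix $F$ and a nonzero selfadjoint element $a\in A$. The set of $r\in P$ with $a\E_r\neq\{0\}$ contains $e$. Choose $r$ in this set so that $F(r)$ has as many elements as possible, and choose $\eta\in\E_r$ with $\xi\coloneqq a\eta\neq0$. If $\xi\E_s\neq\{0\}$, then $a\E_{rs}\neq\{0\}$, and so $F(rs)=F(r)$ by maximality. Thus $\xi\in S_F$ by \eqref{eq:criterion}. Also $a\xi\neq0$, because $\braket{\eta}{a\xi}=\braket{\xi}{\xi}$.

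It follows that the $^*$-homomorphism $A\to\Bound(\E_F)$ is injective. So $\|a\|_F=\|a\|$ for all $a\in A$ and all $F$. Hence $A\cap J_e=\{0\}$, and the lemma follows from \ref{B1}.
\end{proof}

\begin{prop}\label{prop:cover}
The restriction of $\phi$ to $\T^+$ is completely isometric.
\end{prop}

\begin{proof}
Let $x$ be an $n\times n$ matrix over $\psi(\Ec)$, and let $\eta\in(\Ec)^n\subset(\E^+)^n$ be a column. We apply $\phi$ and $j$ entrywise. Since $j$ is multiplicative, $j(x\eta)=\phi(x)j(\eta)$, and so
\[
j(x\eta)^*j(x\eta)\leq\|\phi(x)\|^2\,j(\eta)^*j(\eta).
\]
By \ref{B2}, $E_B$ annihilates $j(\E_r)^*j(\E_s)$ for $r\neq s$. So applying $E_B$ gives
\[
j(\braket{x\eta}{x\eta})\leq\|\phi(x)\|^2\,j(\braket{\eta}{\eta}).
\]
Lemma~\ref{lem:injective} now yields $\|x\eta\|\leq\|\phi(x)\|\|\eta\|$. By density, $\|x\|\leq\|\phi(x)\|$ for every matrix $x$ over $\T^+$. The reverse inequality holds because $\phi$ is a $^*$-homomorphism.
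\end{proof}

\section{Homomorphisms that are isometric on \texorpdfstring{$\T^+$}{the tensor algebra}}\label{sec:isometric}

We now prove the estimate described in the introduction. By a \emph{monomial} in $\T$ we mean a finite product of operators $\psi(\zeta)$ and $\psi(\zeta)^*$ with $\zeta$ homogeneous. The next lemma generalises the fact that $cV^r$ is a polynomial in $V$ for large $r$.

\begin{lem}\label{lem:clear}
If $c\in\T$ is a finite sum of monomials, then there is a finite set $F\subset G$ such that $c\psi(S_F)\subset\T^+$.
\end{lem}

\begin{proof}
We claim that every monomial $m$ has the following property: for each $F$ there is $F'$ with $m\psi(S_{F'})\subset\psi(S_F)$. The lemma follows by applying this with $F=\emptyset$ to each summand of $c$ and taking the union of the resulting sets $F'$.

The property passes to products, so it is enough to consider $\psi(\zeta)$ and $\psi(\zeta)^*$ for $\zeta\in\E_p$. For $\psi(\zeta)$ take $F'\coloneqq p^{-1}F$. Then $\zeta\E_rI_{r,F'}\subset\E_{pr}I_{pr,F}$ by \eqref{eq:ideals}, as required.

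For $\psi(\zeta)^*$ take $F'\coloneqq pF\cup\{p\}$, and let $\xi\in\E_rI_{r,F'}$. If $r=pt$ with $t\in P$, then $I_{r,F'}\subset I_{t,F}$ by \eqref{eq:ideals}, and \eqref{eq:adjoint} gives
\[
\psi(\zeta)^*\psi(\xi)\in\psi(\zeta)^*\psi(\E_{pt})\psi(I_{t,F})\subset\psi(\E_tI_{t,F})\subset\psi(S_F).
\]
Suppose instead that $r\notin pP$, and let $s\in P$. If $rs\in pP$, then $p\in F'(rs)\setminus F'(r)$, so $\xi\E_s=\{0\}$ by \eqref{eq:criterion}. If $rs\notin pP$, then $\psi(\zeta)^*$ annihilates $\xi\E_s\subset\E_{rs}$ by \eqref{eq:adjoint}. So $\psi(\zeta)^*\psi(\xi)$ vanishes on every summand $\E_s$ of the Fock space. That is, $\psi(\zeta)^*\psi(\xi)=0\in\psi(S_F)$.
\end{proof}

Only the case $M=1$ of the following proposition is needed for the main theorem.

\begin{prop}\label{prop:estimate}
Let $\sigma$ be a $^*$-homomorphism from $\T$ to a $\Cst$-algebra. Suppose that there is $M>0$ with $\|x\|\leq M\|\sigma(x)\|$ for all $x\in\T^+$. Then
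\[
\nu(c)\leq M\|\sigma(c)\|\qquad\text{for all }c\in\T.
\]
In particular, $\ker\sigma\subset\ker\phi$.
\end{prop}

\begin{proof}
Both sides are continuous in $c$, so we may assume that $c$ is a finite sum of monomials. Take $F$ as in Lemma~\ref{lem:clear}. For $\xi\in S_F$ the operator $c\psi(\xi)$ lies in $\T^+$, and so \eqref{eq:vacuum} gives
\[
\|c\xi\|\leq\|c\psi(\xi)\|\leq M\|\sigma(c)\sigma(\psi(\xi))\|\leq M\|\sigma(c)\|\|\xi\|.
\]
Hence $\nu(c)\leq\nu_F(c)\leq M\|\sigma(c)\|$. The last assertion follows from Proposition~\ref{prop:kernel}.
\end{proof}

\section{The main theorem}\label{sec:main}

It remains to put Propositions~\ref{prop:cover} and~\ref{prop:estimate} together.

\begin{thm}[Sehnem]\label{thm:main}
Suppose that $\E=(\E_p)_{p\in P}$ is a product system with $\E_e=A$ over a submonoid $P$ of a group $G$. Then there are isomorphisms, identifying the canonical copies of $\E$, between
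\begin{enumerate}
\item the $\Cst$-envelope $\Cenv(\T^+)$ of the tensor algebra;
\item the reduced covariance algebra $B=\Cst_r\big(([A\times_\E P]_g)_{g\in G}\big)$;
\item the $\Cst$-envelope $\Cenv(\T^+,G,\bar\delta^+)$ of the gauge cosystem.
\end{enumerate}
In particular, $\bar\delta^+$ extends to a coaction of $G$ on $\Cenv(\T^+)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:cover}, the restriction of $\phi$ makes $B$ a $\Cst$-cover of $\T^+$. So there is a surjective $^*$-homomorphism $\theta\colon B\to\Cenv(\T^+)$ with $\theta\circ\phi=\iota$ on $\T^+$. Then $\theta\circ\phi$ is isometric on $\T^+$, and Proposition~\ref{prop:estimate} gives $\ker(\theta\circ\phi)\subset\ker\phi$. Since $\phi$ is surjective, $\theta$ is injective. This identifies (1) with (2).

By \ref{B3}, the coaction $\delta_B$ makes $B$ a $\Cst$-cover of the cosystem $(\T^+,G,\bar\delta^+)$. Let $(D,\rho)$, with coaction $\gamma$, be another one. By the first part there is a surjective $^*$-homomorphism $\pi\colon D\to B$ with $\pi\circ\rho=\phi$ on $\T^+$. For $\xi\in\E_p$, the $^*$-homomorphisms $\delta_B\circ\pi$ and $(\pi\otimes\id)\circ\gamma$ both send $\rho(\psi(\xi))$ to $j(\xi)\otimes u_p$. Such elements $\rho(\psi(\xi))$ generate $D$, so $\pi$ is equivariant. Thus $B$ has the property that defines (3).
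\end{proof}

\begin{rem}
In \cite[Proposition~4.7]{Seh22} the degree $e$ component of an element is estimated on arbitrary vectors of $\E_F$. This calls for columns over the tensor algebra, and it produces a conditional expectation from which injectivity has still to be deduced. Here we estimate the whole element on one homogeneous vector at a time. This suffices because $\tilde E(b^*b)$ acts diagonally on the Fock space and already decides whether $b$ vanishes in $B$. So we need neither the norm formulas \cite[Lemma~4.2 and Corollary~4.6]{Seh22} nor the uniqueness theorem \cite[Theorem~3.10]{Seh19}.
\end{rem}

\section{On boundary ideals for the tensor algebra}\label{sec:boundary}

An ideal $J$ of $\T$ is a \emph{boundary ideal} if $\T\to\T/J$ is completely isometric on $\T^+$, and the largest such ideal is the \emph{Shilov boundary ideal}. Since Proposition~\ref{prop:estimate} makes no assumption on matrix norms, a much weaker condition characterises these ideals.

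\begin{cor}\label{cor:boundary}
For a $^*$-homomorphism $\sigma$ from $\T$ to a $\Cst$-algebra, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is completely isometric on $\T^+$;
\item $\sigma$ is bounded below on $\T^+$;
\item $\nu$ vanishes on $\ker\sigma$.
\end{enumerate}
Consequently, the Shilov boundary ideal for $\T^+$ is $\{c\in\T\mid\nu(c)=0\}$.
\end{cor}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{prop:estimate}. If (3) holds, then $\phi$ factors through $\sigma$ by Proposition~\ref{prop:kernel}, and (1) follows from Proposition~\ref{prop:cover}. So the boundary ideals are exactly the ideals contained in $\ker\phi$, which is the null space of $\nu$.
\end{proof}

\end{document}
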